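# INTEGRAL WEIGHTS AND THE HODGE REALIZATION OF VOEVODSKY MOTIVES

Claude

*Autonomous unpublished manuscript*

*ABSTRACT. Over a subfield of the complex numbers, we lift the Hodge realization of geometric motives to a tensor functor which retains the weight filtration with integer and with finite coefficients. Its Betti component is an equivariant perfect complex on a tower of blow-ups of Spec **Z**[t]. Filtered complexes cannot be used instead: Deligne's weight filtration has no multiplicative refinement over any proper subring of **Q**.*

## Introduction

A **Z**-mixed Hodge complex in the sense of Deligne [D74] has an integral component, but its weight filtration lives on the rational one. After the rational construction of Huber [H00], Lecomte and Wach attached such a complex to every geometric motive over a subfield $k$ of $\mathbf C$ [LW13, Théorème 0.1].

Their theorem has two kinds of refinement in the literature. In the first, the realization is a tensor functor $\rho$ (Nori, Choudhury–Gallauer [CG17]). It extends over a base and commutes with the six operations, by Tubach [T23] and, integrally, by Ruimy–Tubach [RT24]. These functors factor through étale motives, and their weights are rational.

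In the second, one keeps the weight filtration on integral cohomology, due to Gillet–Soulé [GS96], Guillén–Navarro Aznar [GN02] and Bondarko [Bo10]. Haine–Pstrągowski [HP23] lift it to a functor into filtered complexes; see also [AP25]. On a smooth projective variety it is the filtration by truncations. This is multiplicative over a field (compare [CH20]), but not in the presence of torsion.

We construct a realization with both properties. View a filtered complex as a graded complex $\bigoplus W_n t^n$ over $\mathbf Z[t]$. Let $\pi:B_m\to\operatorname{Spec}\mathbf Z[t]$ be the blow-up of the product of the ideals $(a,t)$, for $a$ dividing $m$, and put
$$\mathcal P=\varinjlim_m \operatorname{Perf}([B_m/\mathbf G_m]).$$
An object of $\mathcal P$ has a fibre at $t=1$, which is a complex of abelian groups. It has a generic fibre, which is a filtered complex over $\mathbf Q$. It also has a direct image by $\pi$, which is a filtered complex over $\mathbf Z$. The first two operations are tensor functors; the third is not.

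An *integral mixed Hodge complex* is an object of $\mathcal P$ whose generic fibre is identified with a complex of mixed Hodge structures, filtered by weight (3.1). These objects form a rigid tensor category $\mathcal H(k)$. For $n\ge0$, let $D_n$ be the closed subscheme of the tower with ideal $n\cdot(n,t)^{-1}$, so that $D_0$ is the whole tower.

**THEOREM 0.1.** *There is an exact tensor functor $R:\mathbf{DM}_{\rm gm}(k)\to\mathcal H(k)$, with Betti component $R_B:\mathbf{DM}_{\rm gm}(k)\to\mathcal P$, having the following properties.*

*(i) At $t=1$ it is the realization $\rho$, which takes values in Deligne's **Z**-mixed Hodge complexes.*

*(ii) The category $\mathcal P$ has a bounded weight structure with heart equivalent to $\operatorname{Perf}(\mathbf Z)$, and $R_B$ is weight-exact. The functor $R$ is the only exact tensor lift of $\rho$ with this property.*

*(iii) For every $n\geq 0$, the filtered complex $\pi_*(R_B(M)\otimes\mathcal O_{D_n})$ computes the cohomology of $M$ with coefficients in $\mathbf Z/n$, together with its Gillet–Soulé–Bondarko weight filtration.*

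*(iv) The functor $R$ extends to motives over all separated $k$-schemes of finite type. The extension commutes with the six operations, and its Betti component is weight-exact.*

In particular, integral weights satisfy a Künneth formula: the weight-filtered complex of $M\otimes N$ is $\pi_*(R_BM\otimes R_BN)$.

One would prefer a tensor functor into filtered complexes, even at the cost of replacing the filtration of Gillet and Soulé by another one. This is impossible. Call *multiplicative filtration over* $\Lambda$ an exact tensor functor $F$ from $\mathbf{DM}_{\rm gm}(k)$ to finitely filtered perfect complexes of $\Lambda$-modules which lifts the Betti realization as a tensor functor. Say that a smooth projective scheme is *pure* for $F$ if, for all $n$, the piece $\operatorname{gr}_n$ of its cohomology complex is a projective module placed in degree $n$.

**THEOREM 0.2.** *(a) Let $\Lambda$ be a subring of $\mathbf Q$. A multiplicative filtration over $\Lambda$ which is rationally the weight filtration exists if and only if $\Lambda=\mathbf Q$.*

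*(b) Let $n\geq 2$. A multiplicative filtration over $\mathbf Z/n$ for which the smooth projective schemes of dimension at most one are pure exists if and only if $n$ is squarefree.*

Nothing is assumed here about the weights of torsion classes. The proof exhibits a surface on which algebraic cycles force those weights, and the forced values are incompatible with the Bockstein.

As in [LW13], the constructions are reduced to smooth projective varieties. We use the following form of this reduction.

**PRINCIPLE 0.3.** *Let $\mathcal C$ be a stable category with a bounded weight structure of heart $\mathcal C_0$, and let $\mathcal D$ be an idempotent complete stable category. Every additive functor $\mathcal C_0\to\mathcal D$ extends uniquely to an exact functor $\mathcal C\to\mathcal D$. If $\mathcal C$ and $\mathcal D$ are tensor categories and $\mathcal C_0$ is a tensor subcategory, the same holds for tensor functors.*

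The first assertion is [ElS22, Theorem 2.2.9], after Sosnilo. The second follows from [Ao20, Lemma 4.2], which identifies the product of $\mathcal C$ with Day convolution.

Section 1 recalls what is needed about motives. Section 2 constructs $R_B$, using the décalage operator of Deligne and Berthelot–Ogus [BO78, §8]. Bhatt, Morrow and Scholze showed that this operator is monoidal over a valuation ring [BMS18, §6], and the tower is built so that the same phenomenon occurs on it. Section 3 adds the Hodge structure and the base. Section 4 proves Theorem 0.2, and Section 5 compares $R$ with the earlier realizations.

**CONVENTIONS.** *Categories of complexes and of motives are ∞-categories, and operations on complexes are derived. "Tensor" means symmetric monoidal. Motives have integer coefficients. We write $h(X)=M(X)^\vee$ and $h(\mathbf P^1)=\mathbf 1\oplus\mathbf L$. Realizations are covariant and send $h(X)$ to the cohomology of $X$.*

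## 1. Motives and weights

### 1.1. Bondarko's weight structure

Let $\mathcal A$ be a full additive subcategory of an idempotent complete stable category, generating it as a thick subcategory. Suppose that $\operatorname{Hom}(P,P'[i])=0$ for $P,P'\in\mathcal A$ and $i>0$. There is then a bounded weight structure whose heart consists of the retracts of objects of $\mathcal A$ ([Bo10, 4.3.2], [BI15, §1.4]).

The objects of weight $\le a$ (resp. $\ge a$) are the retracts of iterated extensions of objects $P[b]$ with $b\le a$ (resp. $b\ge a$). An object $N$ has weight $\ge0$ if and only if $\operatorname{Hom}(P,N[i])=0$ for all $P\in\mathcal A$ and $i>0$. Every $M$ lies in a triangle $w_{\le a}M\to M\to w_{>a}M$.

For $X$ separated of finite type over $k$, let $\mathbf{DM}_c(X)$ be the category of constructible cdh-motives. These categories have the six operations, and $\mathbf{DM}_c(\operatorname{Spec}k)=\mathbf{DM}_{\rm gm}(k)$ is rigid [CD15].

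Each has a bounded weight structure [BI15]. Its heart consists of the *Chow motives*, the retracts of finite sums of objects $f_*\mathbf 1(r)[2r]$, with $f:Y\to X$ projective and $Y$ smooth over $k$. The functors $f^*,f_!$ preserve weights $\le0$, and $f_*,f^!$ preserve weights $\ge0$.

### 1.2. The classical realization

Let $\mathrm{MHS}(k)$ be the Tannakian category of rational mixed Hodge structures equipped with a $k$-form of their bifiltered de Rham component. We require the weight-graded pieces to have polarizations compatible with this $k$-form. Put
$$\mathcal D_{\mathbf Q}=D^b(\mathrm{MHS}(k)),\qquad \mathcal D_{\mathbf Z}=\operatorname{Perf}(\mathbf Z)\times_{\operatorname{Perf}(\mathbf Q)}\mathcal D_{\mathbf Q}.$$
An object of $\mathcal D_{\mathbf Z}$ gives a **Z**-mixed Hodge complex in the sense of [D74], on replacing $W_n$ by $W_{n+i}$ in degree $i$.

We take as known the exact tensor functor
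$$\rho:\mathbf{DM}_{\rm gm}(k)\to\mathcal D_{\mathbf Z}.$$
It is the Nori realization ([CG17], [RT24]) followed by the Hodge realization of Nori motives [HM17]. Its first component $\rho_B$ is the Betti realization. For a Chow motive $P$, the Hodge structure $H^n(\rho P)_{\mathbf Q}$ is pure of weight $n$. We write $H^i(M,A)=H^i(\rho_BM\otimes A)$.

### 1.3. Filtered complexes

Let $\operatorname{Fil}(\Lambda)$ be the category of perfect complexes of graded $\Lambda[t]$-modules, with $\deg t=1$. For $K$ in this category, $W_nK$ is the part of degree $n$, and $\operatorname{gr}_nK$ is the cone of $t:W_{n-1}K\to W_nK$. The underlying complex is $K|_{t=1}$. Its cohomology is filtered by the images $W_nH^i$ of the groups $H^i(W_nK)$. We call $K$ *pure* if each $\operatorname{gr}_nK$ is a projective module placed in degree $n$.

**LEMMA 1.3.1.** *Let $\Lambda$ be a field. The filtration on the cohomology of a tensor product in $\operatorname{Fil}(\Lambda)$ is the tensor product filtration. The pure objects form a tensor subcategory $\operatorname{Fil}(\Lambda)_0$, and restriction to $t=1$ is an equivalence from it to $\operatorname{Perf}(\Lambda)$.*

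PROOF: Every object is a sum of shifts of modules $t^i\Lambda[t]$ and of $t$-torsion modules. The latter vanish at $t=1$, which gives the first assertion.

The pure objects are the sums of objects $t^i\Lambda[t][-i]$. The complex of morphisms from $t^i\Lambda[t][-i]$ to $t^j\Lambda[t][-j]$ is $\Lambda[i-j]$ if $i\ge j$, and zero otherwise. In both cases it is $\tau_{\le0}(\Lambda[i-j])$, so the mapping spaces agree with those of $\operatorname{Perf}(\Lambda)$. ∎

## 2. Betti realization

### 2.1. The tower

The ideals $(a,t)$ are homogeneous, so $\mathbf G_m$ acts on $B_m$. For $a\mid m$, write $I_a$ for the invertible ideal $(a,t)\mathcal O$.

**LEMMA 2.1.1.** *The scheme $B_m$ is regular. For $m\mid m'$, the morphism $B_{m'}\to B_m$ is a composite of blow-ups of closed points. For $a\mid m$, the maps $\mathbf Z[t]\to\pi_*\mathcal O\to\pi_*I_a^{-1}$ are isomorphisms.*

PROOF: Localize at a prime $p$. We show by induction that $B_{p^j}$ is regular and is covered by two open sets: the chart $U_j=\operatorname{Spec}\mathbf Z_{(p)}[t/p^j]$, and an open set on which $t$ divides $p^j$.

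On the second, $(p^{j+1},t)=(p^j,t)=(t)$. On the first, $(p^{j+1},t)=p^j\mathfrak m$, where $\mathfrak m=(p,t/p^j)$ is a maximal ideal. Hence $f:B_{p^{j+1}}\to B_{p^j}$ is the blow-up of the point $\mathfrak m$. Its two standard charts give the inductive step.

If $E$ is the exceptional curve, then $I_{p^{j+1}}^{-1}=f^*I_{p^j}^{-1}\otimes\mathcal O(E)$. For the blow-up of a closed point of a regular surface, $f_*\mathcal O=f_*\mathcal O(E)=\mathcal O$. The last assertion follows by the projection formula. ∎

The transition functors defining $\mathcal P$ are therefore fully faithful, and $\pi_*:\mathcal P\to\operatorname{Fil}(\mathbf Z)$ is well defined. For $\mathcal E\in\mathcal P$ we have
$$\operatorname{RHom}_{\mathcal P}(\mathcal O,\mathcal E)=W_0(\pi_*\mathcal E).\tag{2.1.2}$$
The map $\pi$ is an isomorphism where $t$ is invertible, and also over $\mathbf Q$. This gives the tensor functors $\mathcal P\to\operatorname{Perf}(\mathbf Z)$ and $\mathcal P\to\operatorname{Fil}(\mathbf Q)$ of the introduction.

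### 2.2. Décalage

Let $K$ be a bounded complex of finitely generated free abelian groups. Choose $m\geq 1$ killing the torsion of its cohomology. On $B_m$, define a subcomplex of $K\otimes\mathcal O[1/t]$ by
$$\eta(K)^i=\{x\in K^i\otimes t^i\mathcal O\ :\ dx\in K^{i+1}\otimes t^{i+1}\mathcal O\}.$$

The complex $K$ is a direct sum of shifts of $\mathbf Z$ and of complexes $K_a=(\mathbf Z\xrightarrow{a}\mathbf Z)$, placed in degrees $0$ and $1$, with $a\mid m$. We have
$$\eta(\mathbf Z)=\mathcal O,\qquad \eta(K[-1])=t\,\eta(K)[-1],\qquad \eta(K_a)=\bigl(tI_a^{-1}\xrightarrow{\ a\ }t\mathcal O\bigr).\tag{2.2.1}$$
So $\eta(K)$ is a complex of equivariant vector bundles, compatible with pull-back in the tower.

**PROPOSITION 2.2.2.** *The construction $\eta$ induces an additive tensor functor $\operatorname{Perf}(\mathbf Z)\to\mathcal P$. Its fibre at $t=1$ is the identity, and there is a natural isomorphism*
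$$\pi_*\eta(K)\simeq\bigoplus_n(\tau_{\le n}K)\,t^n .$$

PROOF: A homotopy $K^i\to L^{i-1}$ sends $\eta(K)^i$ into $L^{i-1}\otimes t^i\mathcal O$, which lies in $\eta(L)^{i-1}$. Thus $\eta$ preserves homotopy equivalences, which here are the quasi-isomorphisms.

By the Leibniz rule, multiplication defines a map
$$\eta(K)\otimes\eta(L)\to\eta(K\otimes L),$$
which is associative, symmetric and unital. We show that it is a quasi-isomorphism. It suffices to take $K=K_a$ and $L=K_b$, and to work over a local ring $O$ of $B_m$. One of the integers $a,b$ divides the other in $O$, say $a\mid b$. Since $(a,t)$ is principal and $O$ is local, either $t\mid a$ or $a\mid t$.

If $t\mid a$, then $t$ divides the differentials of $K$, $L$ and $K\otimes L$. On all three complexes $\eta$ just multiplies the term of degree $i$ by $t^i$, and the map is an isomorphism.

If $a\mid t$, then $\eta(K_a)$ is acyclic by (2.2.1), so the source is acyclic. Since $a\mid b$, the complex $K_a\otimes K_b$ is isomorphic over $O$ to $K_a\oplus K_a[-1]$. So the target is acyclic too.

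The functor now descends to $\operatorname{Perf}(\mathbf Z)$ as a tensor functor, by the universal property of monoidal localization [Lu17, 4.1.7.4].

Finally, the complex $\bigoplus(\tau_{\le n}K)t^n$ is given by the same formula as $\eta(K)$, with $\mathbf Z[t]$ in place of $\mathcal O$. It therefore maps naturally to $\pi_*\eta(K)$. For $K=K_a$ it equals $(t\mathbf Z[t]\xrightarrow{a}t\mathbf Z[t])$. Lemma 2.1.1 shows that the map is an isomorphism for $K_a$ and for $\mathbf Z$, hence in general. ∎

**PROPOSITION 2.2.3.** *The functor $\eta$ is fully faithful. Its essential image $\mathcal P_0$ is the heart of a bounded weight structure on $\mathcal P$.*

PROOF: A tensor functor preserves duals. By (2.1.2) and Proposition 2.2.2,
$$\operatorname{RHom}(\eta K,\eta L)=\operatorname{RHom}(\mathcal O,\eta(K^\vee\otimes L))=\tau_{\le0}\operatorname{RHom}(K,L).$$
Restriction to $t=1$ is the canonical map from this complex to $\operatorname{RHom}(K,L)$. So $\eta$ is fully faithful, and $\operatorname{Hom}(\eta K,\eta(L)[i])=0$ for $i>0$. The category $\mathcal P_0$ is closed under retracts because $\operatorname{Perf}(\mathbf Z)$ is idempotent complete.

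By 1.1, it remains to show that $\mathcal P_0$ generates $\mathcal P$. The thick subcategory it generates is stable under tensor products and duals. By (2.2.1) it contains all $t^i\mathcal O$ and all $I_a^{-1}$. It therefore contains the bundles $t^i\mathcal J^{j}$ for $i,j\in\mathbf Z$, where $\mathcal J=\prod_{a\mid m}I_a$ is ample on $B_m$.

Every equivariant coherent sheaf on $B_m$ has a left resolution by finite sums of these bundles. Equivariant Ext groups vanish in large degree, since $B_m$ is regular of dimension two and taking $\mathbf G_m$-invariants is exact. So the sheaf is a retract of a finite piece of its resolution. ∎

### 2.3. The weight filtration

**DEFINITION 2.3.1.** The functor $R_B:\mathbf{DM}_{\rm gm}(k)\to\mathcal P$ is the exact tensor functor which extends $P\mapsto\eta(\rho_BP)$ from Chow motives (Principle 0.3).

It is weight-exact, since it preserves the hearts. By the uniqueness in Principle 0.3, its fibre at $t=1$ is $\rho_B$.

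By (2.2.1) we have $\eta(\mathbf Z/n)=\mathcal O_{D_n}$. The following proposition therefore proves Theorem 0.1 (iii).

**PROPOSITION 2.3.2.** *Let $A$ be a finitely generated abelian group. The filtered complex $\pi_*(R_BM\otimes\eta A)$ has underlying complex $\rho_BM\otimes A$. The filtration it induces is Bondarko's:*
$$W_rH^i(M,A)=\operatorname{Im}\bigl(H^i(w_{\le r-i}M,A)\to H^i(M,A)\bigr).$$

PROOF: The first assertion follows by restricting to $t=1$. Write $W_r(M)$ for the part of degree $r$ of the filtered complex. It is an exact functor of $M$. For a Chow motive $P$, Proposition 2.2.2 gives $W_r(P)=\tau_{\le r}(\rho_BP\otimes A)$.

By dévissage, if $N$ has weight $>r-i$, then $W_r(N)$ has cohomology in degrees $<i$. If $N$ has weight $\le r-i$, the cone of $W_r(N)\to\rho_BN\otimes A$ has cohomology in degrees $>i$.

Take $N=w_{\le r-i}M$. By the first statement, $H^i(W_rN)\to H^i(W_rM)$ is surjective. By the second, $H^i(W_rN)=H^i(N,A)$. ∎

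**PROPOSITION 2.3.3.** *Let $F$ be an exact functor from $\mathbf{DM}_{\rm gm}(k)$ to an idempotent complete stable category. Suppose that, on Chow motives, $F$ is the composite of $\rho_B$ with an additive functor. Then $F$ factors through $R_B$. Moreover the image of $R_B$ generates $\mathcal P$ as a thick subcategory.*

PROOF: By Proposition 2.2.3 and Principle 0.3, the additive functor extends to $\mathcal P$. Its composite with $R_B$ agrees with $F$ on Chow motives, hence everywhere.

The thick subcategory generated by the image of $R_B$ is stable under tensor products and duals. An elliptic curve shows that it contains $t\mathcal O$. It contains $\eta(K_a)$, because a Godeaux–Serre variety with fundamental group $\mathbf Z/a$ [Se58] has $\mathbf Z/a$ as a direct summand of $H^2$. So it contains $\mathcal P_0$. ∎

## 3. Hodge realization

### 3.1. Integral mixed Hodge complexes

Morphisms of mixed Hodge structures are strict for $W$. Hence $V\mapsto\bigoplus W_nV_{\mathbf Q}\,t^n$ defines an exact tensor functor $\mathcal D_{\mathbf Q}\to\operatorname{Fil}(\mathbf Q)$.

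**DEFINITION 3.1.1.** The category of *integral mixed Hodge complexes* is
$$\mathcal H(k)=\mathcal P\times_{\operatorname{Fil}(\mathbf Q)}\mathcal D_{\mathbf Q}.$$

It is a rigid, idempotent complete, stable tensor category, as are its three constituents. Restriction to $t=1$ gives a tensor functor $\mathcal H(k)\to\mathcal D_{\mathbf Z}$.

PROOF OF THEOREM 0.1 (i) AND (ii): Let $\mathcal D_{\mathbf Q,0}\subset\mathcal D_{\mathbf Q}$ consist of the complexes whose $H^n$ is pure of weight $n$ for all $n$. It is the inverse image of $\operatorname{Fil}(\mathbf Q)_0$. The generic fibre of an object of $\mathcal P_0$ is pure, by Proposition 2.2.2. So the objects of $\mathcal H(k)$ with Betti component in $\mathcal P_0$ form the tensor subcategory
$$\mathcal H_0=\mathcal P_0\times_{\operatorname{Fil}(\mathbf Q)_0}\mathcal D_{\mathbf Q,0}.$$
By Lemma 1.3.1 and Proposition 2.2.3, restriction to $t=1$ is a tensor equivalence
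$$\mathcal H_0\xrightarrow{\ \sim\ }\operatorname{Perf}(\mathbf Z)\times_{\operatorname{Perf}(\mathbf Q)}\mathcal D_{\mathbf Q,0}.$$
The functor $\rho$ sends Chow motives into the right-hand side. On Chow motives it therefore has a unique tensor lift to $\mathcal H_0$, whose Betti component is $\eta\rho_B$.

Let $R$ be the extension of this lift given by Principle 0.3. By the uniqueness in that principle, $R$ lifts $\rho$ and has Betti component $R_B$. Any exact tensor lift of $\rho$ with weight-exact Betti component sends Chow motives into $\mathcal H_0$. It thus agrees with $R$ on Chow motives, and hence everywhere. ∎

### 3.2. Motives over a base

Since $R$ is a tensor functor, we can extend scalars along it. This device appears, for other realizations, in the work of Drew [Dr18] and of Eberhardt–Scholbach [EbS23].

Let $\mathcal V$ be $\mathcal H(k)$ or $\mathcal P$, and let $r$ be $R$ or $R_B$ accordingly. For $a:X\to\operatorname{Spec}k$ separated of finite type, put
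$$\mathcal V(X)=\mathbf{DM}_c(X)\otimes_{\mathbf{DM}_{\rm gm}(k)}\mathcal V.$$
The tensor product is taken in idempotent complete stable categories. It is generated by the objects $M\boxtimes V$. The realization over $X$ is $M\mapsto M\boxtimes\mathbf 1$. The next proposition proves Theorem 0.1 (iv).

**PROPOSITION 3.2.1.** *The categories $\mathcal V(X)$ have the six operations, and the realization commutes with them. The category $\mathcal P(X)$ has a bounded weight structure for which the realization is weight-exact. The functors $f^*,f_!$ preserve weights $\le0$, and $f_*,f^!$ preserve weights $\ge0$.*

PROOF: The functors $f^*$, $f_!$ and $M\otimes-$ are linear over $\mathbf{DM}_{\rm gm}(k)$. As this category is rigid, their right adjoints and the adjunctions are linear too.

Extension of scalars is a 2-functor. It carries over these adjunctions, the base change, projection and purity isomorphisms, and the localization triangles. The extended functors act on $M\boxtimes V$ through $M$, so they commute with the realization.

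The internal Hom out of $M\boxtimes V$ is $\underline{\operatorname{Hom}}(M,-)\boxtimes(V^\vee\otimes-)$. The objects admitting an internal Hom form a thick subcategory, so all objects admit one.

The adjunction between $a^*(-)\otimes M$ and $a_*\underline{\operatorname{Hom}}(M,-)$ extends in the same way. It gives
$$\operatorname{RHom}(M\boxtimes V,M'\boxtimes V')=\operatorname{RHom}_{\mathcal V}\bigl(V,\ r(a_*\underline{\operatorname{Hom}}(M,M'))\otimes V'\bigr).$$

Let $M,M'$ be Chow motives over $X$, and put $N=a_*\underline{\operatorname{Hom}}(M,M')$. For a Chow motive $P$ over $k$, the object $a^*P\otimes M$ is a Chow motive. So $\operatorname{Hom}(P,N[i])=0$ for $i>0$, and $N$ has weight $\ge0$.

For $V,V'\in\mathcal P_0$, the object $R_B(N)\otimes V'$ then has weight $\ge0$, and the displayed complex has no cohomology in positive degree. By 1.1, the objects $M\boxtimes V$ of this form generate the heart of a bounded weight structure on $\mathcal P(X)$. For $V\in\mathcal P_0$ the functor $-\boxtimes V$ is weight-exact. The remaining assertions follow from those for $\mathbf{DM}_c$. ∎

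## 4. Multiplicative filtrations

Fix a prime $p$. For a multiplicative filtration $F$, write $F(X)=F(h(X))$.

### 4.1. Points and curves

The argument for curves below is an integral form of the usual proof that their motives are finite-dimensional [K05].

**LEMMA 4.1.1.** *Let $F$ be a multiplicative filtration over $\mathbf Z_{(p)}$. Let $X$ be the spectrum of a finite Galois extension of $k$, or a connected smooth projective curve with a rational point $o$. If $F(X)\otimes\mathbf Q$ is pure, so is $F(X)$.*

PROOF: Put $\omega(M)=\bigoplus_nH^*(\operatorname{gr}_nF(M)\otimes\mathbf F_p)$. This is a tensor functor to graded vector spaces. The dimension of $\omega(h(X))$ is at least the total Betti number of $X$. If equality holds, then $\operatorname{gr}F(X)$ has torsion-free cohomology, and $F(X)$ is pure.

For a Galois extension of degree $d$ we have $h(X)^{\otimes2}=h(X)^{\oplus d}$. The dimension, being nonzero, is $d$.

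For a curve of genus $g$, use $o$ to write $h(X)=\mathbf 1\oplus h^1\oplus\mathbf L$. We must show that $\dim\omega(h^1)\le2g$. Put $n=2g+1$. The operator $N=\sum_{s\in\mathfrak S_n}s$ does not kill the tensor product of $n$ independent homogeneous vectors. So it suffices to show that $N=0$ on the Chow motive $(h^1)^{\otimes n}$.

Let $q:X^n\to X^{(n)}$ be the map to the symmetric power, so that $q^*q_*=N$. The variety $X^{(n)}$ is the projectivization of a bundle of rank $g+2$ on the Jacobian $J$. The divisor $o+X^{(n-1)}$ gives a relative hyperplane class $\xi$ [Ma61]. We have
$$q^*\xi=\sum_i\operatorname{pr}_i^*[o],\qquad \xi^{g+2}=-\sum_{1\le i\le g}c_i\,\xi^{g+2-i},$$
with $c_i\in CH^i(J)$. The second sum stops at $g=\dim J$.

Let $T$ be smooth and projective, and let $\alpha$ lie in the $(h^1)^{\otimes n}$-part of $CH^*(T\times X^n)$. Then $\alpha\cdot q^*\xi=0$, so $\xi\cdot q_*\alpha=0$. Write $q_*\alpha=\sum_{j\le g+1}a_j\xi^j$ with $a_j\in CH^*(T\times J)$. The coefficient of $\xi$ in $\xi\cdot q_*\alpha$ is $a_0$, so $a_0=0$.

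Thus $N\alpha=q^*q_*\alpha$ is a multiple of $\sum\operatorname{pr}_i^*[o]$, and has no component in $(h^1)^{\otimes n}$. But $N$ preserves that summand, so $N\alpha=0$. Manin's identity principle gives $N=0$. ∎

**LEMMA 4.1.2.** *Let $k'\subset\mathbf C$ be a finite Galois extension of $k$. Let $F$ be a multiplicative filtration over $\Lambda$ for which $\operatorname{Spec}k'$ is pure. There is a multiplicative filtration $F'$ on $\mathbf{DM}_{\rm gm}(k')$ such that, for every smooth $k'$-scheme $X$, the object $F'(X)$ is a direct summand of $F(X)$.*

PROOF: Let $f:\operatorname{Spec}k'\to\operatorname{Spec}k$. By purity, the algebra $F(f_*\mathbf 1)$ is a product of copies of $\Lambda[t]$, indexed by the $k$-embeddings of $k'$ in $\mathbf C$. Using the factor of the given embedding, put
$$F'(M)=F(f_*M)\otimes_{F(f_*\mathbf 1)}\Lambda[t].$$
This is a lax tensor functor lifting the Betti realization over $k'$, and $F'f^*=F$. Every $M$ is a retract of $f^*f_*M$, so $F'$ is a tensor functor. ∎

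### 4.2. A surface

In this subsection we assume that $k$ contains the $3p$-th roots of unity, and that there is an elliptic curve $E$ over $k$ with a rational point of order $p$. Let $G=\mathbf Z/p$ act on $E$ by translation by this point. Write $\nu:E\to E'=E/G$ for the quotient.

Define a smooth projective curve $C$ with an action of $G$ as follows.

- For $p$ odd, $C$ is the curve $v^2=u^p-1$, with $u\mapsto\zeta_pu$. Put $z=v$.
- For $p=2$, $C$ is the curve $v^2=u^3-1$, with $v\mapsto-v$. Put $z=u$.

In both cases $z$ identifies $C/G$ with $\mathbf P^1$. Its only pole is the point $o$ at infinity, which is fixed by $G$. The lattice $H=H^1(C,\mathbf Z)$ is a nonzero projective module over $\mathbf Z[\zeta_p]=\mathbf Z[G]/(\sum_{\gamma}\gamma)$.

Put $S=(E\times C)/G$. This is a smooth projective surface, fibred over $E'$. Let $\iota:C\to S$ be the fibre over the origin, and let $\beta$ be the Bockstein.

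**LEMMA 4.2.1.** *There are classes $x,x',b\in H^1(S,\mathbf F_p)$ with $\beta x\cdot x'\cdot b\ne0$.*

PROOF: As a Lie group, $E(\mathbf C)$ is a product of two circles, with $G$ contained in the first. So $S(\mathbf C)$ is the product of a circle with the mapping torus $Y$ of a generator of $G$ acting on $C(\mathbf C)$.

The torsion of $H_1(Y,\mathbf Z)$ is isomorphic to $H/(1-\zeta_p)H$, which is nonzero and killed by $p$. So there is $x\in H^1(Y,\mathbf F_p)$ with $\beta x\ne0$. Poincaré duality on the closed oriented three-manifold $Y$ gives $x'$ with $\beta x\cdot x'\ne0$. Take for $b$ the class of the circle factor. ∎

Let $Q$ be the cone of $\nu^*:h(E')\to h(E)$.

**PROPOSITION 4.2.2.** *There is a morphism $\psi:Q\otimes\mathbf L\to h(S\times S)$ with the following property. The image of $H^0(Q,\mathbf F_p)$ in $H^2(S\times S,\mathbf F_p)$ contains a class $\theta$ whose restriction to $C\times C$ is a nonzero element of $H^1(C,\mathbf F_p)^{\otimes2}$.*

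PROOF: Let $Z$ be the quotient of $E\times E\times C\times C$ by the diagonal action of $G$. The difference of the two elliptic coordinates gives a cartesian square
$$\begin{array}{ccc}Z&\xrightarrow{\ \delta\ }&E\\ {\scriptstyle q}\downarrow&&\downarrow{\scriptstyle\nu}\\ S\times S&\longrightarrow&E'.\end{array}$$
For $\gamma\in G$ with graph $\Gamma_\gamma$, put $\Delta_\gamma=\Gamma_\gamma-o\times C-C\times o$. On $C\times C$ we have
$$\sum_{\gamma}\Delta_\gamma=\operatorname{div}(z_1-z_2).\tag{4.2.3}$$
The divisor $E\times E\times\Delta_{\rm id}$ descends to a divisor $D$ on $Z$. The function $z_1-z_2$ is invariant under $G\times G$, so it descends to $S\times S$. By (4.2.3) its divisor there is $q_*D$.

Define a morphism of Chow motives
$$\varphi:h(E)\otimes\mathbf L\to h(S\times S),\qquad \varphi(\alpha)=q_*(\delta^*\alpha\cdot D).$$
Since $q_*D$ is principal, the projection formula gives $\varphi\nu^*=0$. So $\varphi$ extends to a morphism $\psi$ on $Q\otimes\mathbf L$.

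We now restrict to the fibre $C\times C$. Identify $\nu^{-1}(0)$ with $G$, and let $Q_0$ be the cone of $\mathbf 1\to h(G)$. Restriction to the origin gives a map $s:Q\to Q_0$.

By base change along the étale map $q$, the morphism $(\iota\times\iota)^*\varphi$ factors through $h(G)\otimes\mathbf L$. It sends the basis of $h(G)$ to the divisors $\Delta_\gamma$. By (4.2.3), these divisors define a morphism $\psi_0:Q_0\otimes\mathbf L\to h(C\times C)$.

The morphisms $(\iota\times\iota)^*\psi$ and $\psi_0s$ agree on $h(E)\otimes\mathbf L$. Their difference therefore factors through a morphism
$$h(E')\otimes\mathbf L[1]\to h(C\times C).$$
In cohomological degree $j$ the source has weight $j+1$ and the target has weight $j$. So this morphism vanishes on rational cohomology. Both sides have free integral cohomology, so its Betti realization is zero. Hence $(\iota\times\iota)^*\psi$ and $\psi_0s$ agree on cohomology modulo $p$.

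Now $H^0(Q,\mathbf F_p)$ is the space of global sections of the local system $\nu_*\mathbf F_p/\mathbf F_p$. It is nonzero, because the monodromy group is a $p$-group. The map $s$ sends it injectively to the stalk $H^0(Q_0,\mathbf F_p)$.

On integral cohomology, $\psi_0$ takes values in $H\otimes H\simeq\operatorname{End}(H)$. Up to sign and indexing of the basis, it is the action map $\mathbf Z[\zeta_p]\to\operatorname{End}(H)$. This map is injective modulo $p$, because $H$ is projective and nonzero over $\mathbf Z[\zeta_p]$. So the image $\theta$ of any nonzero element of $H^0(Q,\mathbf F_p)$ has the required property. ∎

**THEOREM 4.2.4.** *There is no multiplicative filtration over $\mathbf Z/p^2$ for which $\mathbf P^1$, $E$ and $E'$ are pure.*

PROOF: Suppose that $F$ is one. Let $W$ be the filtration on cohomology modulo $p$ defined by $\bar F=F\otimes_{\mathbf Z/p^2}\mathbf F_p$.

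By Lemma 1.3.1, the Künneth isomorphism is an isomorphism of filtered spaces. In particular cup products respect $W$. The triangle of filtered complexes $\bar F\to F\to\bar F$ shows that $\beta$ preserves each $W_n$.

Since $\mathbf P^1$ is pure, the cohomology of $\mathbf L$ has weight exactly $2$. The trace $h(S)\to\mathbf L^{\otimes2}$ is an isomorphism on $H^4$. Hence
$$W_3H^4(S,\mathbf F_p)=0.\tag{4.2.5}$$

Since $E$ and $E'$ are pure, $\operatorname{gr}_n\bar F(Q)$ has cohomology only in degrees $n-1$ and $n$. Thus $H^0(Q,\mathbf F_p)=W_1H^0(Q,\mathbf F_p)$, and the class $\theta$ of Proposition 4.2.2 lies in $W_3$.

Put $U=H^1(S,\mathbf F_p)$. The Künneth component of $\theta$ in $U\otimes U$ lies in
$$\sum_{i+j=3}W_iU\otimes W_jU\ \subset\ W_1U\otimes U+U\otimes W_1U.$$
Its restriction to $C\times C$ is nonzero. Therefore $\iota^*(W_1U)\ne0$.

The fibration $S\to E'$ gives an exact sequence
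$$0\to H^1(E',\mathbf F_p)\to U\xrightarrow{\ \iota^*\ }H^1(C,\mathbf F_p)^G .$$
For $p$ odd, $H$ has rank one over $\mathbf Z[\zeta_p]$, so the last space is a line. For $p=2$, the automorphism $u\mapsto\zeta_3u$ of $C$ commutes with $G$. It acts on $S$, preserves $W_1U$, and acts irreducibly on $H^1(C,\mathbf F_2)$.

In both cases $W_1U$ maps onto $H^1(C,\mathbf F_p)^G$. It also contains $H^1(E',\mathbf F_p)$, since $E'$ is pure. So $W_1U=U$.

The three classes $\beta x$, $x'$ and $b$ of Lemma 4.2.1 now all lie in $W_1$. Their product is a nonzero element of $W_3H^4(S,\mathbf F_p)$. This contradicts (4.2.5). ∎

### 4.3. Proof of Theorem 0.2

Over a field $\Lambda$, Lemma 1.3.1 lifts the Betti realization of Chow motives to a tensor functor into $\operatorname{Fil}(\Lambda)_0$. Principle 0.3 extends it to a multiplicative filtration for which all smooth projective schemes are pure. This gives existence over $\mathbf Q$. Taking products gives existence over $\mathbf Z/n$ for $n$ squarefree.

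For the converse, choose for each prime $p$ a finite Galois extension $k'$ of $k$ in $\mathbf C$ satisfying the assumptions of 4.2.

In case (b), suppose that $p^2\mid n$. Reduce the coefficients to $\mathbf Z/p^2$ and pass to $k'$ by Lemma 4.1.2. Direct summands of pure objects are pure, so this contradicts Theorem 4.2.4.

In case (a), suppose that $p$ is not invertible in $\Lambda$. Extend the coefficients to $\mathbf Z_{(p)}$. By Lemma 4.1.1, $\operatorname{Spec}k'$ is pure, so Lemma 4.1.2 gives a multiplicative filtration $F'$ over $k'$. Smooth projective curves are rationally pure for $F'$. By Lemma 4.1.1 again, $\mathbf P^1$, $E$ and $E'$ are pure. Reducing modulo $p^2$ contradicts Theorem 4.2.4. ∎

## 5. Comparison with earlier constructions

By Theorem 0.1 (i), setting $t=1$ gives a functor to Deligne's **Z**-mixed Hodge complexes with de Rham component over $k$, as in [LW13]. By (iii), the same functor $R$ also determines the weight filtration on integral Betti cohomology considered there.

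The functor $R$ is strictly finer than the realizations of [CG17] and [RT24], because it does not factor through étale motives. Indeed, $-1\in k$ defines a Bott morphism $\mathbf Z/2\to\mathbf Z/2(1)$, which is an isomorphism of étale motives. The functor $\pi_*R_B$ sends its source and target to the graded modules $\mathbf F_2[t]$ and $t^{-2}\mathbf F_2[t]$. These are not isomorphic, so $R$ does not kill the cone.

The functor $\pi_*R_B$ is exact and is given on Chow motives by truncations. By Principle 0.3 it is the integral weight-filtered Betti realization obtained by the method of [HP23] and [AP25]. Theorem 0.2 shows that no modification of this filtration on torsion makes it multiplicative. Theorem 0.1 shows that it is the direct image of a functor which is.

**REMARK.** Proposition 2.3.3 shows that $R$ itself descends to no finite stage of the tower. We do not prove that every tensor refinement of $\rho$ needs the whole tower, and Theorem 0.2 does not cover ramified coefficient rings such as $\mathbf Z_p[\sqrt p]$. Over a base of positive dimension, the target of $R$ is defined by extension of scalars, and we give no description of it by sheaves.

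## Bibliography

[AP25] Annala, T. – Pstrągowski, P. — A note on weight filtrations at the characteristic, arXiv:2502.19626.

[Ao20] Aoki, K. — The weight complex functor is symmetric monoidal, *Adv. Math.* **368** (2020); arXiv:1904.01384.

[BO78] Berthelot, P. – Ogus, A. — *Notes on crystalline cohomology*, Princeton University Press (1978).

[BMS18] Bhatt, B. – Morrow, M. – Scholze, P. — Integral p-adic Hodge theory, *Publ. Math. IHÉS* **128** (2018).

[Bo10] Bondarko, M. V. — Weight structures vs. t-structures; weight filtrations, spectral sequences, and complexes (for motives and in general), *J. K-Theory* **6** (2010).

[BI15] Bondarko, M. V. – Ivanov, M. A. — On Chow weight structures for cdh-motives with integral coefficients, arXiv:1506.00631.

[CG17] Choudhury, U. – Gallauer, M. — An isomorphism of motivic Galois groups, *Adv. Math.* **313** (2017).

[CH20] Cirici, J. – Horel, G. — Mixed Hodge structures and formality of symmetric monoidal functors, *Ann. Sci. ÉNS* **53** (2020).

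[CD15] Cisinski, D.-C. – Déglise, F. — Integral mixed motives in equal characteristic, *Doc. Math.*, extra volume for A. Merkurjev (2015).

[D74] Deligne, P. — Théorie de Hodge III, *Publ. Math. IHÉS* **44** (1974).

[Dr18] Drew, B. — Motivic Hodge modules, preprint (2018).

[EbS23] Eberhardt, J. N. – Scholbach, J. — Integral motivic sheaves and geometric representation theory, *Adv. Math.* **412** (2023).

[ElS22] Elmanto, E. – Sosnilo, V. — On nilpotent extensions of ∞-categories and the cyclotomic trace, *IMRN* (2022).

[GS96] Gillet, H. – Soulé, C. — Descent, motives and K-theory, *J. reine angew. Math.* **478** (1996).

[GN02] Guillén, F. – Navarro Aznar, V. — Un critère d'extension des foncteurs définis sur les schémas lisses, *Publ. Math. IHÉS* **95** (2002).

[HP23] Haine, P. – Pstrągowski, P. — Spectral weight filtrations, preprint (2023).

[H00] Huber, A. — Realization of Voevodsky's motives, *J. Algebraic Geom.* **9** (2000); corrigendum, **13** (2004).

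[HM17] Huber, A. – Müller-Stach, S. — *Periods and Nori motives*, Springer (2017).

[K05] Kimura, S.-I. — Chow groups are finite dimensional, in some sense, *Math. Ann.* **331** (2005).

[LW13] Lecomte, F. – Wach, N. — Réalisation de Hodge des motifs de Voevodsky, *Manuscripta Math.* **141** (2013).

[Lu17] Lurie, J. — *Higher algebra* (2017).

[Ma61] Mattuck, A. — Symmetric products and Jacobians, *Amer. J. Math.* **83** (1961).

[RT24] Ruimy, R. – Tubach, S. — Nori motives (and mixed Hodge modules) with integral coefficients, arXiv:2407.01462.

[Se58] Serre, J.-P. — Sur la topologie des variétés algébriques en caractéristique p, *Symposium internacional de topología algebraica*, Mexico (1958).

[T23] Tubach, S. — On the Nori and Hodge realisations of Voevodsky motives, arXiv:2309.11999.
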